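# Cartan subalgebras from open subgroupoids, without normality or étaleness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the open subgroupoids of a twisted groupoid whose reduced C\*-algebra is a Cartan subalgebra, and those for which it is a C\*-diagonal. The subgroupoid need not be normal and the groupoid need not be étale. Normality turns out to be necessary for the trivial twist, but not in general. It is replaced by two conditions on double cosets.

## 1. Introduction

Throughout, $G$ is a locally compact Hausdorff groupoid with a Haar system, and $G$ is **either second countable or étale**. Let $q:\Sigma\to G$ be a twist, that is, a central extension by $G^{(0)}\times\mathbb T$. Let $S\subseteq G$ be an open subgroupoid containing $G^{(0)}$, and put
$$H=q^{-1}(S),\qquad A=C_r^*(G;\Sigma),\qquad B=C_r^*(S;H)\subseteq A .$$

A *normalizer* is an element $m\in A$ with $mBm^*\cup m^*Bm\subseteq B$. The subalgebra $B$ is *regular* if the normalizers span a dense subspace of $A$. It is *Cartan* [R1] if it is regular and maximal abelian, contains an approximate unit of $A$, and is the range of a faithful conditional expectation. It is a *C\*-diagonal* if, in addition, each of its characters extends uniquely to a state of $A$.

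### Previous results

Building on [BNRSW], Duwenig, Gillaspy, Norton, Reznikoff and Wright [DGNRW, Theorem 3.1] gave sufficient conditions for $B$ to be Cartan. They take $G$ second countable and étale, with a twist given by a 2-cocycle. They require $S$ to be closed, normal, "immediately centralizing", and maximal among abelian subgroupoids on which the cocycle is symmetric.

The strongest later results that I know are the following.

* Duwenig, Williams and Zimmerman [DWZ] characterize the Cartan property for all twists when $G$ is **étale** and $S$ is **normal**. For general open $S$ in an étale groupoid, their Theorem A decides when $B$ is Cartan *and is normalized by every function supported on a bisection*. This extra requirement forces normality. They also characterize maximal commutativity for clopen $S$ in étale $G$.
* Duwenig [D, Theorem B] characterizes C\*-diagonals, again for étale $G$ and normal $S$.
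* For non-étale $G$ and closed **normal** $S$ with $H$ abelian, [IKRSW] and [R2] describe the ambient algebra by an action of $G/S$ on the spectrum of $B$. Together with [R1], this gives a criterion in terms of that dual action.

### The new result

Our first condition is:

**(A)** $S$ is closed, and $H$ is a bundle of abelian groups $H_u$, $u\in G^{(0)}$.

Assume (A). For $\sigma\in\Sigma$ with $r(\sigma)=s(\sigma)=u$, let $C(\sigma)$ be the closure of $\{h\sigma h^{-1}:h\in H_u\}$. Call such a $\sigma$ *tame* if $C(\sigma)$ is compact and $C(\sigma)\cap\mathbb T\sigma=\{\sigma\}$.

**(M)** The set of tame elements of $\Sigma\setminus H$ has empty interior in $\Sigma$.

**(D)** If $\sigma\notin H$ and $r(\sigma)=s(\sigma)$, then $z\sigma\in C(\sigma)$ for some $z\in\mathbb T\setminus\{1\}$.

For étale $G$, tameness is the condition $\Omega_S(\sigma)<\infty$ of [DWZ]. It is a relative form of Kleppner's finite regular conjugacy classes [K].

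Next come the conditions that replace normality. Call an open set $Y\subseteq\Sigma$ a *band* if there is an integer $n\geq1$ such that

* for every $u\in s(Y)$, the fibre $Y_u=Y\cap s^{-1}(u)$ is a union of exactly $n$ cosets $\sigma H$;
* for a dense set of $u\in s(Y)$, the fibre $Y_u$ is a single double coset $H\sigma H$.

Let $\Delta\subseteq\Sigma^3$ be the set of triples lying in a common double coset. For $(\alpha,\sigma,\beta)\in\Delta$, write $\alpha=h\sigma l$ and $\beta=h'\sigma l'$ with $h,l,h',l'\in H$, and set
$$[\alpha,\sigma,\beta]=h\beta l=h'\alpha l'.$$
The two expressions agree because $H$ is abelian, so neither depends on the choices. If $S$ is normal, the bracket equals $\alpha\sigma^{-1}\beta$.

**(R1)** $\Sigma$ is covered by bands.

**(R2)** The bracket extends to a continuous map $\overline\Delta\to\Sigma$, where $\overline\Delta$ is the closure in $\Sigma^3$.

**Theorem 1.**

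(a) If (A) holds, then $B$ is maximal abelian if and only if (M) holds.

(b) $B$ is a Cartan subalgebra of $A$ if and only if (A), (M), (R1) and (R2) hold.

(c) $B$ is a C\*-diagonal of $A$ if and only if (A), (D), (R1) and (R2) hold.

To state some special cases, put
$$L_\sigma=H_{r(\sigma)}\cap\sigma H_{s(\sigma)}\sigma^{-1},\qquad \operatorname{ind}(\sigma)=[H_{r(\sigma)}:L_\sigma]=|H\sigma H/H|.$$

**Corollary 2.**

(a) Assume (A). If $\operatorname{ind}$ is finite and locally constant, in particular if $S$ is normal, then (R1) and (R2) hold.

(b) Suppose that no commutator in an isotropy group of $\Sigma$ is a root of unity other than $1$. Then $B$ is Cartan if and only if (A) and (M) hold and $S$ is normal. In particular, $C_r^*(S)$ is Cartan in $C_r^*(G)$ if and only if $S$ is closed, abelian and normal, and is the interior of the set of isotropy elements with relatively compact $S$-conjugacy class.

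(c) Let $G$ be a group. Then $B$ is Cartan if and only if $H$ is abelian, $[S:S\cap gSg^{-1}]<\infty$ for all $g\in G$, and no element outside $H$ is tame. In that case $S\cdot gSg^{-1}$ is a subgroup for every $g\in G$.

For étale $G$ and normal $S$, Theorem 1 and Corollary 2(a) recover the criteria of [DWZ] and [D]. Two things are new. The first is the characterization for non-normal $S$, where there is no quotient groupoid $G/S$ to work with. The second is the intrinsic form (M), (D) of the criteria for non-étale $G$. Section 8 gives twisted groups in which a non-normal open subgroup yields a Cartan subalgebra and no normal one does. It also shows that neither (R1) nor (R2) can be omitted.

The assumption $G^{(0)}\subseteq S$ is harmless. If $S$ has unit space $O$ and $B$ is Cartan, then $A=\overline{BAB}=C_r^*(G|_O;\Sigma|_O)$, and the theorem applies to $G|_O$. For étale $G$ this forces $O=G^{(0)}$.

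## 2. Preliminaries

Give $\Sigma$ the Haar system $\{\lambda^u\}$ built from that of $G$ and the normalized Haar measure of $\mathbb T$. Let $\lambda_u$ be the image of $\lambda^u$ under inversion. It is a measure on $\Sigma_u=s^{-1}(u)$.

For a $\mathbb T$-invariant open set $U\subseteq\Sigma$, let $\mathcal C(U)$ be the space of $f\in C_c(U)$ that are *equivariant*, meaning $f(z\sigma)=\bar zf(\sigma)$. Then $A$ is the completion of the convolution algebra $\mathcal C(\Sigma)$ in the regular representations $\Lambda_u(f)\xi=f*\xi$ on $L^2(\Sigma_u,\lambda_u)$. The algebra $B$ is the closure of $\mathcal C(H)$. Its norm is the reduced norm, because $\Lambda_u|_B$ splits over the open sets $H\sigma\subseteq\Sigma_u$ into regular representations of $H$.

For $g\in\mathcal C(\Sigma)$ write $g_u=g|_{\Sigma_u}$. Continuity of the Haar system and uniform approximation show that
$$u\mapsto\|\Lambda_u(a)g_u\|\ \text{ is continuous for every }a\in A.\tag{1}$$

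The maps $r$, $s$ and multiplication are open. We often *lift* a convergent net through an open map, to a net converging to a prescribed preimage of the limit. We pass to the necessary subnets without comment.

**Lemma 3.** $B$ is commutative if and only if $H$ is a bundle of abelian groups.

*Proof.* The "if" direction is clear. Suppose $B$ is commutative. Then it contains no nonzero $f$ with $f*f=0$, which forces $r=s$ on $H$. Restriction maps $\mathcal C(H)$ homomorphically onto the equivariant functions in $C_c(H_u)$. On the equivariant part of $L^2(H_u)$, left translations are strong limits of convolutions by such functions, so they commute. This representation of $H_u$ is faithful, so $H_u$ is abelian. ∎

Assume now that $H$ is a bundle of abelian groups. A *slice* is a $\mathbb T$-invariant open set $U$ with $U^{-1}U\cup UU^{-1}\subseteq H$. Since $H$ is open, the $\mathbb T$-saturation of any sufficiently small open neighbourhood of a point is a slice. For $\sigma,\tau$ in a slice,
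$$s(\sigma)=s(\tau)\iff r(\sigma)=r(\tau)\iff \sigma H=\tau H.\tag{2}$$
Functions $f$ supported in slices span $\mathcal C(\Sigma)$ and satisfy $f^**f,\ f*f^*\in B$. Hence $B$ contains an approximate unit of $A$.

**Lemma 4.** There is a conditional expectation $A\to B$ if and only if $H$ is closed. In that case $f\mapsto f|_H$ extends to a faithful conditional expectation $E$.

*Proof.* If $H$ is closed, restriction maps $\mathcal C(\Sigma)$ onto $\mathcal C(H)$. It is implemented by compressing each $\Lambda_u$ to $L^2(H_u)$, so it extends to a conditional expectation $E$. If $E(a^*a)=0$, then $\Lambda_v(a)$ vanishes on $L^2(H_v)$ for all $v$. Right translation by $\sigma\in\Sigma_u$ intertwines $\Lambda_{r(\sigma)}$ with $\Lambda_u$. So $\Lambda_u(a)$ vanishes on every $L^2(H\sigma)$, and $a=0$.

Conversely, let $P$ be a conditional expectation and suppose $\sigma\in\overline H\setminus H$. Choose a slice $U\ni\sigma$ and $f\in\mathcal C(U)$ with $f(\sigma)\ne0$. The unit $u=s(\sigma)$ lies in the closure of the open set $O=s(U\cap H)$.

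Regard $\phi\in C_c(O)$ as a multiplier of $A$ and of $B$. By (2), $f\phi\in B$, so $(P(f)-f)\phi=0$. Thus $\Lambda_v(P(f)-f)g_v=0$ for all $g\in\mathcal C(H)$ and $v\in O$. By (1), this also holds for $v=u$. But $\Lambda_u(P(f))g_u$ is supported in $H_u$, whereas $\Lambda_u(f)g_u$ is supported in $\sigma H_u$ and is nonzero for suitable $g$. This is a contradiction. ∎

**From here to the end of Section 6 we assume (A).** Let $\mu_u=\lambda^u|_{H_u}=\lambda_u|_{H_u}$, a Haar measure on $H_u$.

We use the following standard description of the spectrum [MRW, §3]. It does not require second countability; see [AHK, §2], or [D, §3] in the étale case. Let $X_u$ be the set of characters $\chi$ of $H_u$ with $\chi(zu)=z$ for $z\in\mathbb T$. Then $B\cong C_0(X)$, where $X=\bigsqcup_uX_u$ and
$$\chi(b)=\int_{H_u}b(h)\chi(h)\,d\mu_u(h)\qquad(b\in\mathcal C(H),\ \chi\in X_u).$$
Each $X_u$ carries its Pontryagin topology. The projection $p:X\to G^{(0)}$ and the pairing $(\chi,h)\mapsto\chi(h)$ are continuous. We identify $B$ with $C_0(X)$.

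The map $p$ is onto, since characters of $\mathbb T$ extend to $H_u$. It is open by (1), since $p(\{\chi:\chi(b)\neq0\})$ is the set of $u$ with $\Lambda_u(b)g_u\ne0$ for some $g\in\mathcal C(H)$. For $V\subseteq\Sigma$ and $W\subseteq X$ put
$$V*W=\{(\sigma,\chi)\in V\times W:s(\sigma)=p(\chi)\}.$$
Both coordinate projections of $\Sigma*X$ are open.

**Lemma 5.** Let $W$ be an open neighbourhood of $\chi_0\in X$. There are a neighbourhood $O$ of $p(\chi_0)$ and a compact set $Q\subseteq H$ with the following property. If $v\in O$, $t\in H_v$, $c\in\mathbb T$, and $|\chi(t)-c|\le\frac12$ for all $\chi\in W\cap X_v$, then $t\in Q$.

*Proof.* Take $b\in C_c(W)$ with $\chi_0(b)\ne0$. By (1), there is $g'\in\mathcal C(H)$ such that $\xi_v=\Lambda_v(b)g'_v$ has norm greater than $1$ for all $v$ in a neighbourhood $O$ of $p(\chi_0)$. Approximating $b$ from $\mathcal C(H)$ gives $g\in\mathcal C(H)$ with $\|g_v-\xi_v\|<\frac14$ for all $v$.

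Let $v,t,c$ be as in the statement, and let $T$ be translation by $t$ on $L^2(H_v)$. The Fourier transform of $\xi_v$ is supported in $W\cap X_v$, so $\|T\xi_v-c\xi_v\|\le\frac12\|\xi_v\|$ by Plancherel's theorem. Therefore
$$\|Tg_v-cg_v\|\le\tfrac12\|\xi_v\|+\tfrac12<\|\xi_v\|<\sqrt2\,\|g_v\|.$$
So $Tg_v$ and $g_v$ are not orthogonal, and $t\in Q:=(\operatorname{supp}g)(\operatorname{supp}g)^{-1}$. ∎

## 3. Fourier coefficients and eigenvectors

When $G$ is not étale, elements of $A$ need not be functions on $\Sigma$. We represent them as functions on $\Sigma*X$.

Let $\sigma\in\Sigma_u$. By right invariance, $\lambda_u|_{\sigma H}$ is a positive multiple $w(\sigma)$ of the image of $\mu_u$ under $l\mapsto\sigma l$. The function $w$ is constant on double cosets. Indeed, on each set $H_v\tau\subseteq\Sigma_u$ the measure $\lambda_u$ is a right translate of $\mu_v$, so it is invariant under left translation by $H_v$.

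The function $w$ is also continuous. If $\phi\geq0$ is continuous and compactly supported in a slice, and $\phi(\sigma)>0$, then (2) gives $w(\sigma)=\lambda_{s(\sigma)}(\phi)/\lambda^{r(\sigma)}(\phi)$.

For $\chi\in X_u$, let $\ell^2_\chi$ be the Hilbert space of functions $\xi$ on $\Sigma_u$ with
$$\xi(\sigma l)=\overline{\chi(l)}\,\xi(\sigma)\quad(l\in H_u),\qquad\|\xi\|^2=\sum_{\sigma H\subseteq\Sigma_u}w(\sigma)|\xi(\sigma)|^2<\infty .$$
Write $\ell^2_\chi(Y)$ for the subspace of functions supported in $Y$. For $f\in\mathcal C(\Sigma)$ put
$$\hat f(\sigma,\chi)=\int_{H_u}f(\sigma l)\chi(l)\,d\mu_u(l),\qquad f_\chi=\hat f(\cdot,\chi)\in\ell^2_\chi .$$
Since $H$ is closed, $\hat f$ is continuous on $\Sigma*X$. If $f$ is supported in a slice, then $f_\chi$ is supported on one coset. Given $(\sigma,\chi)$ and a slice $U\ni\sigma$, there is $f\in\mathcal C(U)$ with $\hat f(\sigma,\chi)\neq0$. Fubini's theorem gives
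$$\chi(E(g^**f))=\int f(\tau)\overline{\hat g(\tau,\chi)}\,d\lambda_u(\tau)=\langle f_\chi,g_\chi\rangle .$$

So $\ell^2_\chi$ is the GNS space of $\chi\circ E$. The map $f\mapsto f_\chi$ extends to a contraction $a\mapsto a_\chi$ on $A$ with dense range, and the GNS representation is $\pi_\chi(a')a_\chi=(a'a)_\chi$. Put $\hat a(\sigma,\chi)=a_\chi(\sigma)$. Then
$$w(\sigma)^{1/2}|\hat a(\sigma,\chi)|\le\|a\|,\tag{3}$$
so $\hat a$ is continuous. It determines $a$, because $E$ is faithful.

The following identities are immediate on $\mathcal C(\Sigma)$ and extend by continuity:
$$(ab)_\chi=\chi(b)a_\chi\ \ (b\in B),\qquad \widehat{E(a)}=1_{H*X}\,\hat a,\qquad \hat a(p(\chi),\chi)=\chi(E(a)),$$
$$(\pi_\chi(b)\xi)(\sigma)=\int b(h)\,\xi(h^{-1}\sigma)\,d\mu_{r(\sigma)}(h)\qquad(b\in\mathcal C(H)).$$

For $\psi\in X$, a *$\psi$-eigenvector* is a nonzero $\xi\in\ell^2_\chi$ with $\pi_\chi(b)\xi=\psi(b)\xi$ for all $b\in B$. By the last formula, this means exactly that
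$$\xi\text{ is supported in }r^{-1}(p(\psi)),\quad\text{and there }\ \xi(h\sigma l)=\overline{\psi(h)\chi(l)}\,\xi(\sigma).\tag{4}$$
In particular, if $\xi$ is an eigenvector or zero, then
$$|\xi(\alpha)|=|\xi(\sigma)|,\qquad \xi([\alpha,\sigma,\beta])\,\xi(\sigma)=\xi(\alpha)\,\xi(\beta)\tag{5}$$
for all $(\alpha,\sigma,\beta)\in\Delta\cap\Sigma_u^3$. Writing $B'$ for the commutant of $B$ in $A$, we also have
$$a\in B'\iff\text{every nonzero }a_\chi\text{ is a }\chi\text{-eigenvector}.\tag{6}$$

For $(\sigma,\chi)\in\Sigma*X$, let
$$\Psi(\sigma,\chi)=\{\psi\in X_{r(\sigma)}:\psi(h)=\chi(\sigma^{-1}h\sigma)\text{ for all }h\in L_\sigma\}.$$

**Lemma 6.** If a $\psi$-eigenvector in $\ell^2_\chi$ is nonzero at $\sigma$, then $\operatorname{ind}(\sigma)<\infty$ and $\psi\in\Psi(\sigma,\chi)$.

If $n=\operatorname{ind}(\sigma)<\infty$, then $\Psi(\sigma,\chi)$ has $n$ elements. The $\psi$-eigenvectors
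$$\eta_\psi(h\sigma l)=\overline{\psi(h)\chi(l)}\qquad(\psi\in\Psi(\sigma,\chi)),$$
extended by zero, form an orthogonal basis of $\ell^2_\chi(H\sigma H)$. Every $\xi\in\ell^2_\chi(\sigma H)$ equals $\frac{\xi(\sigma)}n\sum_\psi\eta_\psi$.

*Proof.* Both $w$ and the modulus of an eigenvector are constant on $H\sigma H$, so square-summability forces finite index. The identity $h\sigma=\sigma(\sigma^{-1}h\sigma)$ and (4) give $\psi\in\Psi(\sigma,\chi)$. This is also the condition for $\eta_\psi$ to be well defined. The remaining assertions are the orthogonality relations for the finite abelian group $H_{r(\sigma)}/L_\sigma$. ∎

**Lemma 7.** The function $\operatorname{ind}$ is lower semicontinuous. Suppose $\sigma_i\to\sigma$ and $\operatorname{ind}(\sigma_i)=\operatorname{ind}(\sigma)=n<\infty$. Then any lifts $h_i^j\in H_{r(\sigma_i)}$ of a transversal $h^1,\dots,h^n$ for $L_\sigma$ eventually form a transversal for $L_{\sigma_i}$.

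*Proof.* Elements $h,h'$ lie in different cosets of $L_\sigma$ exactly when $\sigma^{-1}h^{-1}h'\sigma\notin H$. This is an open condition, since $H$ is closed. Both assertions follow. ∎

By Baire's theorem, a lower semicontinuous $\mathbb N$-valued function on a nonempty open subset of $\Sigma$ is bounded on some nonempty open set. It is then constant on the open subset where it attains its maximum there. We apply this to $\operatorname{ind}$ below.

**Lemma 8.** Let $V$ be a slice on which $\operatorname{ind}$ is a finite constant $n$. Let $W\subseteq X$ be open, and let $\theta:W\to X$ be continuous with $\theta(\chi)\in\Psi(\sigma,\chi)$ for all $(\sigma,\chi)\in V*W$. For each $(\sigma_0,\chi_0)\in V*W$ there is $a\in A$ such that

* $\hat a(\sigma_0,\chi_0)\ne0$;
* if $a_\chi\neq0$, then $\chi\in W$ and $a_\chi$ is a $\theta(\chi)$-eigenvector supported on one double coset.

*Proof.* Put $\psi_0=\theta(\chi_0)$. We claim there are open neighbourhoods $V'\subseteq V$ of $\sigma_0$ and $N$ of $\psi_0$ such that, for $\sigma\in V'$, two elements of $N\cap X_{r(\sigma)}$ that agree on $L_\sigma$ are equal.

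Otherwise there are $\sigma_i\to\sigma_0$ and distinct $\psi_i,\psi_i'\to\psi_0$ that agree on $L_{\sigma_i}$. Take transversals $h_i^j$ as in Lemma 7. The numbers $\psi_i(h_i^j)\overline{\psi_i'(h_i^j)}$ are $n$-th roots of unity tending to $1$. Hence $\psi_i=\psi_i'$ eventually, which proves the claim. Since $L_{z\sigma}=L_\sigma$, we may take $V'$ to be $\mathbb T$-invariant.

Choose $f\in\mathcal C(V')$, $b'\in C_c(N)$ and $b\in C_c(\theta^{-1}(N))$ with $\hat f(\sigma_0,\chi_0)$, $\psi_0(b')$ and $\chi_0(b)$ nonzero. Put $a=b'fb$. If $\chi(b)f_\chi\ne0$, then $\theta(\chi)\in N$ and $f_\chi$ is supported on one coset $\sigma H$ with $\sigma\in V'$. By the claim, $N\cap\Psi(\sigma,\chi)=\{\theta(\chi)\}$. Lemma 6 now gives
$$a_\chi=\tfrac1n\,\theta(\chi)(b')\,\hat f(\sigma,\chi)\,\chi(b)\,\eta_{\theta(\chi)},$$
which proves both assertions. ∎

## 4. Maximal commutativity

Let $r(\sigma)=s(\sigma)=u$. Define
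$$K_\sigma=\overline{\{\sigma^{-1}h\sigma h^{-1}:h\in L_\sigma\}},\qquad F_\sigma=\{\chi\in X_u:\chi|_{K_\sigma}=1\}.$$
Then $K_\sigma$ is a closed subgroup of $H_u$, and $\chi\in F_\sigma$ if and only if $\chi\in\Psi(\sigma,\chi)$.

The cosets of $H_u$ are clopen in $\Sigma_u$, and $C(\sigma)\cap\sigma H=\sigma K_\sigma$. Moreover, $C(\sigma)$ meets exactly $\operatorname{ind}(\sigma)$ cosets, each in a conjugate of $\sigma K_\sigma$. Extending characters from $\mathbb T$ to $H_u/K_\sigma$, we obtain
$$C(\sigma)\cap\mathbb T\sigma=\{\sigma\}\iff K_\sigma\cap\mathbb Tu=\{u\}\iff F_\sigma\ne\emptyset .\tag{7}$$
When nonempty, $F_\sigma$ is a coset of the annihilator of $\mathbb TK_\sigma$. That annihilator is open if and only if $K_\sigma$ is compact. Since $X_u$ is open in $\widehat{H_u}$, it follows that
$$\sigma\text{ is tame}\iff\operatorname{ind}(\sigma)<\infty\text{ and }F_\sigma\text{ has nonempty interior in }X_u.\tag{8}$$

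**Proof of Theorem 1(a).** Assume (M), and let $a\in B'$. If $\hat a(\sigma,\chi)\ne0$, then (6) and Lemma 6 give $r(\sigma)=s(\sigma)$, $\operatorname{ind}(\sigma)<\infty$ and $\chi\in F_\sigma$. The same holds for all nearby $\chi$ in $X_{s(\sigma)}$, so $\sigma$ is tame by (8). The set of $\sigma\notin H$ with $\hat a(\sigma,\cdot)\ne0$ is open, so it is empty by (M). Hence $a=E(a)\in B$.

Conversely, suppose that $V\subseteq\Sigma\setminus H$ is a nonempty open set of tame elements. We may assume that $V$ is a slice and that $\operatorname{ind}$ is constant on it. We show that
$$F=\{(\sigma,\chi)\in V*X:\chi\in F_\sigma\}$$
has nonempty interior.

*Case 1: $G$ is second countable.* First, $F$ is closed in $V*X$. Indeed, let $(\sigma_i,\chi_i)\in F$ converge to $(\sigma,\chi)$, and lift $h\in L_\sigma$ to $h_i\in H_{r(\sigma_i)}$. Since $H$ is open, $h_i\in L_{\sigma_i}$ eventually, and so $\chi(\sigma^{-1}h\sigma h^{-1})=1$.

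By (8), $V$ is covered by the sets
$$V_W=\{\sigma\in V:\emptyset\ne W\cap X_{s(\sigma)}\subseteq F_\sigma\},$$
where $W$ runs through a countable base of $X$. By Baire's theorem, some $V_W$ is dense in a nonempty open set $V'\subseteq V$. The set $V'*W$ is nonempty and its projection to $V'$ is an open map. So $F$ contains a dense subset of $V'*W$, and hence all of it.

*Case 2: $G$ is étale.* For $\sigma\in V$, the compact group $K_\sigma$ embeds in a discrete fibre of $S$. So it is finite and consists of commutators $\sigma^{-1}h\sigma h^{-1}$ with $h\in L_\sigma$. Lifting $h$ shows that $|K_\sigma|$ is lower semicontinuous. After shrinking $V$, it is a constant $d$.

Let $(\sigma_i,\chi_i)$ converge to a point $(\sigma,\chi)$ of the nonempty set $F$. Lift the $d$ elements of $K_\sigma$ to $K_{\sigma_i}$. Eventually the lifts exhaust $K_{\sigma_i}$, and the values of $\chi_i$ on them are $d$-th roots of unity tending to $1$. So $\chi_i\in F_{\sigma_i}$ along a subnet. Thus $F$ is open.

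In both cases $F$ contains a nonempty set $V'*W$ with $V'\subseteq V$ a slice and $W$ open. Apply Lemma 8 with $\theta=\mathrm{id}$. The resulting $a$ lies in $B'$ by (6). It does not lie in $B$, since $\hat a$ is nonzero at a point outside $H*X$. ∎

## 5. Necessity of (R1) and (R2)

Let $m$ be a normalizer. Then $m^*m,\ mm^*\in B$, and for $b\in B$,
$$b\,m\,(m^*m)=m\,(m^*bm).\tag{9}$$
Put $W_m=\{\chi:\chi(m^*m)>0\}=\{\chi:m_\chi\ne0\}$. For $\chi\in W_m$, (9) shows that $m_\chi$ is an eigenvector. Its eigenvalue
$$\theta_m(\chi):b\mapsto\chi(m^*bm)/\chi(m^*m)$$
depends continuously on $\chi$. This is the usual partial homeomorphism attached to $m$ [R1].

**Lemma 9.** Let $B$ be maximal abelian, $m$ a normalizer and $a\in A$. Suppose that whenever $a_\chi\ne0$, we have $\chi\in W_m$ and $a_\chi$ is a $\theta_m(\chi)$-eigenvector. Then $a_\chi\in\mathbb Cm_\chi$ for all $\chi$.

*Proof.* Let $a_\chi\ne0$ and $\psi=\theta_m(\chi)$. Then $\psi(mm^*)=\chi(m^*m)>0$ and $\psi(mbm^*)=\chi(b)\chi(m^*m)$. Applying (9) for $m^*$ to the vector $a_\chi$ gives $\pi_\chi(b)(m^*a)_\chi=\chi(b)(m^*a)_\chi$. By (6), $m^*a\in B'=B$. Hence
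$$\chi(m^*m)\,a_\chi=(mm^*a)_\chi=\chi(m^*a)\,m_\chi .\qquad∎$$

**Proposition 10.** If $B$ is Cartan, then (R1) and (R2) hold.

*Proof of (R1).* Fix $(\sigma_0,\chi_0)\in\Sigma*X$. By regularity there is a normalizer $m$ with $\hat m(\sigma_0,\chi_0)\ne0$. Let $W_0$ be the set of $\chi\in W_m$ for which $m_\chi$ is supported on one double coset.

We first show that $W_0$ is dense in $W_m$. Given a nonempty open subset of $W_m$, choose an open set $W$ inside it and a nonempty slice $V$ with $s(V)\subseteq p(W)$, such that $\hat m$ has no zero on $V*W$. By Lemma 6, $\operatorname{ind}$ is finite on $V$, and $\theta_m(\chi)\in\Psi(\sigma,\chi)$ on $V*W$. Shrink $V$ so that $\operatorname{ind}$ is constant. Lemma 8 with $\theta=\theta_m$, followed by Lemma 9, shows that $W$ meets $W_0$.

Now consider the continuous function
$$\nu(\sigma,\chi)=w(\sigma)|\hat m(\sigma,\chi)|^2/\chi(m^*m)\qquad\text{on }\Sigma*W_m .$$
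For each $\chi$, its sum over the cosets in $\Sigma_{p(\chi)}$ is $1$. For $\chi\in W_0$, it equals $1/k$ on a double coset made of $k$ cosets, and it vanishes elsewhere.

Approximate an arbitrary $\chi\in W_m$ from $W_0$ and lift points of $\Sigma_{p(\chi)}$. This shows that $\nu$ takes values in $\{0,1,\frac12,\frac13,\dots\}$, and that the nonzero values of $\nu(\cdot,\chi)$ are all equal. If that value is $1/k$, the support of $m_\chi$ consists of exactly $k$ cosets.

Let $\nu(\sigma_0,\chi_0)=1/n$. The set $\{\nu=1/n\}$ is open. Let $\tau_1=\sigma_0,\tau_2,\dots,\tau_n$ represent the cosets supporting $m_{\chi_0}$. Choose slices $U_j\ni\tau_j$ and an open set $W$ with $\chi_0\in W\subseteq W_m$ such that

* the sets $U_jH$ are pairwise disjoint, which is possible because $H$ is closed;
* $p(W)\subseteq s(U_j)$ and $\nu=1/n$ on $U_j*W$, for all $j$.

Put $Y=s^{-1}(p(W))\cap\bigcup_jU_jH$. For each $\chi\in W$, the fibre $Y_{p(\chi)}$ consists of $n$ cosets and equals the support of $m_\chi$. It is a single double coset when $\chi\in W\cap W_0$. So $Y$ is a band containing $\sigma_0$.

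*Proof of (R2).* Let $(\alpha_i,\sigma_i,\beta_i)\in\Delta$ converge to $(\alpha,\sigma,\beta)$. Put $\delta_i=[\alpha_i,\sigma_i,\beta_i]$, $u_i=s(\sigma_i)$ and $u=s(\sigma)$. We show that $(\delta_i)$ has a cluster point, and that any cluster point is determined by $(\alpha,\sigma,\beta)$. Applied to subnets, this shows that the bracket has a limit at every point of $\overline\Delta$. Since $\Sigma$ is a regular space, (R2) follows.

*Uniqueness.* Let $\delta$ be a cluster point, $m$ a normalizer and $\chi\in X_u$. Lifting $\chi$ and passing to the limit in (5) gives
$$|m_\chi(\delta)|=|m_\chi(\sigma)|,\qquad m_\chi(\delta)\,m_\chi(\sigma)=m_\chi(\alpha)\,m_\chi(\beta).$$
These equations determine $m_\chi(\delta)$. The vectors $m_\chi$ span a dense subspace of $\ell^2_\chi$. So any two candidates $\delta,\delta'$ satisfy $\xi(\delta)=\xi(\delta')$ for all $\xi\in\ell^2_\chi$ and all $\chi\in X_u$. Hence $\delta'=\delta l$, where $l\in H_u$ and $\chi(l)=1$ for all $\chi\in X_u$. This forces $l=u$.

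*Existence.* Choose $\chi_0\in X_u$, lifts $\chi_i\in X_{u_i}$ converging to it, and a normalizer $m$ with $\hat m(\sigma,\chi_0)\ne0$. Choose $f\in\mathcal C(\Sigma)$ with $\|m-f\|<w(\sigma)^{1/2}|\hat m(\sigma,\chi_0)|$. Eventually
$$w(\delta_i)^{1/2}|\hat m(\delta_i,\chi_i)|=w(\sigma_i)^{1/2}|\hat m(\sigma_i,\chi_i)|>\|m-f\|.$$
By (3), $\hat f(\delta_i,\chi_i)\neq0$, so $\delta_iH$ meets $\operatorname{supp}f$. Along a subnet we can therefore write $\delta_i=\varepsilon_it_i$ with $\varepsilon_i\to\varepsilon$ and $t_i\in H_{u_i}$.

By (5) and continuity, $\hat m(\alpha,\chi_0)$ and $\hat m(\beta,\chi_0)$ are nonzero. For large $i$ and all $\chi\in X_{u_i}$ near $\chi_0$, (5) gives
$$\chi(t_i)=\frac{\hat m(\varepsilon_i,\chi)\,\hat m(\sigma_i,\chi)}{\hat m(\alpha_i,\chi)\,\hat m(\beta_i,\chi)} .$$
In particular $\chi_i(t_i)$ converges to some $c\in\mathbb T$. By joint continuity of $\hat m$, there is an open neighbourhood $W$ of $\chi_0$ such that $|\chi(t_i)-c|\le\frac12$ for all large $i$ and all $\chi\in W\cap X_{u_i}$. By Lemma 5, the $t_i$ eventually lie in a compact set. Hence $(\delta_i)$ has a cluster point. ∎

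## 6. Sufficiency of (R1) and (R2)

**Proposition 11.** If $B$ is maximal abelian and (R1) and (R2) hold, then $B$ is regular.

*Proof.* A *local eigenvector* is a pair $(e,W)$, with $e\in A$ and $W\subseteq X$ open, such that $e_\chi$ is a unit eigenvector for every $\chi\in W$. Its eigenvalue map $\theta:W\to X$ is continuous, because $\theta(\chi)(b)=\chi(E(e^*be))$. Comparing Fourier coefficients shows that, for $\phi\in C_c(W)$ and $b,b'\in B$,
$$b\,(e\phi)=(e\phi)\,b'\quad\text{whenever } b'=b\circ\theta\text{ on }\operatorname{supp}\phi.\tag{10}$$

**Step 1.** *Let $Y$ be a band with $n$ cosets in each fibre, and let $p(\chi_0)\in s(Y)$. There are local eigenvectors $(e^1,W),\dots,(e^n,W)$ with $\chi_0\in W$ such that the $e^j_\chi$ form an orthonormal basis of $\ell^2_\chi(Y)$ for every $\chi\in W$.*

Choose slices $U_1,\dots,U_n\subseteq Y$ meeting the respective cosets of $Y_{p(\chi_0)}$, with the sets $U_jH$ disjoint. Choose $f^j\in\mathcal C(U_j)$ with $f^j_{\chi_0}\ne0$. Multiplying on the right by suitable elements of $B$, we obtain $g^1,\dots,g^n\in A$ such that the $g^j_\chi$ form an orthonormal basis of $\ell^2_\chi(Y)$ for all $\chi$ in an open neighbourhood $W$ of $\chi_0$. Define unitaries $J_\chi:\mathbb C^n\to\ell^2_\chi(Y)$ by $J_\chi c=\sum_jc_jg^j_\chi$. Then $(J_\chi c)(\sigma)$ is jointly continuous in $(c,\sigma,\chi)$.

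Let $W_0$ be the set of $\chi\in W$ for which $Y_{p(\chi)}$ is a single double coset. It is dense in $W$, because $p$ is open. Let $\mathcal F$ be the closure in $W\times\mathbb P(\mathbb C^n)$ of
$$\{(\chi,\mathbb Cc):\chi\in W_0,\ J_\chi c\text{ is an eigenvector}\}.$$
By Lemma 6 and compactness, every fibre $\mathcal F_\chi$ contains $n$ mutually orthogonal lines. We show that any two lines of $\mathcal F_\chi$ are equal or orthogonal, so that there are no others.

Let $u=p(\chi)$, and let $\eta=J_\chi c$ with $\mathbb Cc\in\mathcal F_\chi$. Approximate $(\chi,\mathbb Cc)$ from the set displayed above, and lift $\alpha,\sigma,\beta\in Y_u$ into $Y$. The lifted triples lie in $\Delta$. So $Y_u^3\subseteq\overline\Delta$ and $w$ is constant on $Y_u$. By (R2), $\eta$ satisfies (5) for all $\alpha,\sigma,\beta\in Y_u$, with the extended bracket. In particular $\eta$ has constant nonzero modulus on $Y_u$, and $[\alpha,\sigma,\beta]\in Y_u$. The identities
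$$[\alpha,\sigma,\beta l]=[\alpha,\sigma,\beta]\,l\quad(l\in H),\qquad[\sigma,\alpha,[\alpha,\sigma,\beta]]=\beta$$
also pass to the limit. Therefore $\beta\mapsto[\alpha,\sigma,\beta]$ permutes the cosets in $Y_u$.

Let $\eta'$ come from another line of $\mathcal F_\chi$. Then $\rho=\eta\overline{\eta'}$ is a nowhere vanishing function on $Y_u/H$, and for all $\alpha,\sigma\in Y_u$,
$$\sum_{\beta H}\rho(\beta)=\sum_{\beta H}\rho([\alpha,\sigma,\beta])=\frac{\rho(\alpha)}{\rho(\sigma)}\sum_{\beta H}\rho(\beta).$$
If the sum vanishes, then $\eta\perp\eta'$. Otherwise $\rho$ is constant, and $\eta,\eta'$ are proportional. Thus $\mathcal F_\chi$ consists of exactly $n$ orthogonal lines. For $\chi\in W_0$, these are the eigenlines of Lemma 6.

Take disjoint compact neighbourhoods $N_1,\dots,N_n$ of the lines in $\mathcal F_{\chi_0}$, none containing two orthogonal lines. Since $\mathcal F$ is closed, we may shrink $W$ so that $\mathcal F_\chi\subseteq\bigcup_jN_j$ for all $\chi\in W$. Then each $N_j$ contains exactly one line of $\mathcal F_\chi$. This line depends continuously on $\chi$, because its graph is closed and $N_j$ is compact.

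After shrinking $W$ again, the line is spanned on $W$ by a unit vector $(c^j_k(\chi))_k$ with $c^j_k\in C_c(X)$. Put $e^j=\sum_kg^kc^j_k$. For $b\in B$, the equality
$$\|\pi_\chi(b)e^j_\chi\|=|\langle\pi_\chi(b)e^j_\chi,e^j_\chi\rangle|$$
holds on $W\cap W_0$, and hence on $W$ by continuity. So $\pi_\chi(B)e^j_\chi\subseteq\mathbb Ce^j_\chi$. Since $\pi_\chi|_B$ is nondegenerate, $e^j_\chi$ is an eigenvector.

**Step 2.** *The elements $e\phi$, with $(e,W)$ a local eigenvector and $\phi\in C_c(W)$, span a dense subspace of $A$.*

Let $f\in\mathcal C(Y)$ for a band $Y$. With the notation of Step 1 and $\phi\in C_c(W)$, comparing Fourier coefficients gives
$$f\phi=\sum_je^j\,E\big((e^j)^*f\big)\,\phi .$$
If $p(\operatorname{supp}\phi)$ misses $s(\operatorname{supp}f)$, then $f\phi=0$. By a partition of unity on $X$, the span contains $f\phi$ for every $\phi\in C_c(X)$. So its closure contains $f$. By (R1), such functions $f$ span $\mathcal C(\Sigma)$.

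**Step 3.** *The eigenvalue map $\theta$ of a local eigenvector $(e,W)$ is locally injective.*

Let $\chi_0\in W$, and let $a=e\phi$ with $\phi\in C_c(W)$ and $\phi(\chi_0)=1$. Since $\chi_0(E(a^*a))=1$, Step 2 gives an element $a'=e'\phi'$ of the same kind with $\chi_0(E(a'a))\neq0$.

Given $b\in B$, use (10) to choose $b'\in B$ with $ba'=a'b'$. For $\chi\in W$ we then have $(ba'a)_\chi=\theta(\chi)(b')\,(a'a)_\chi$. Evaluating at $p(\chi)$ gives
$$\chi(b)\,\chi(E(a'a))=\theta(\chi)(b')\,\chi(E(a'a)).$$
So $\theta(\chi)$ determines $\chi$ on the neighbourhood of $\chi_0$ where $E(a'a)$ does not vanish.

**Step 4.** By Steps 2 and 3 and a partition of unity, it suffices to show that $a=e\phi$ is a normalizer when $\theta$ is injective on $\operatorname{supp}\phi$. We use the standard argument for intertwiners of a maximal abelian subalgebra (compare [DP]).

Consider pairs $b,b'\in B$ with $b'=b\circ\theta$ on $\operatorname{supp}\phi$. By injectivity and Tietze's theorem, every element of $B$ occurs as $b$ in some such pair, and also as $b'$ in some such pair. By (10), $ba=ab'$ and $a^*b=b'a^*$. For $c\in B$ it follows that
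$$b\,(aca^*)=(aca^*)\,b,\qquad b'\,(a^*ca)=(a^*ca)\,b'.$$
Hence $aca^*$ and $a^*ca$ lie in $B'=B$. ∎

## 7. Completion of the proofs

**Proof of Theorem 1(b).** If $B$ is Cartan, then Lemmas 3 and 4 give (A), Theorem 1(a) gives (M), and Proposition 10 gives (R1) and (R2). Conversely, (A) provides the approximate unit and the faithful expectation. Theorem 1(a) then gives maximality, and Proposition 11 gives regularity. ∎

Note that (R1) and Lemma 7 imply that $\operatorname{ind}$ is finite everywhere, since it equals a fixed integer on a dense subset of each band.

**Proof of Theorem 1(c).** Since (D) implies (M), we may assume that $B$ is Cartan. We must show that (D) is then equivalent to the unique extension property.

For $\chi\in X_u$, the function $\xi=\bar\chi\,1_{H_u}$ is a unit $\chi$-eigenvector, and $\pi_\chi(a)\xi=a_\chi$. By (7) and Lemma 6, condition (D) says that, for every $\chi$, all $\chi$-eigenvectors in $\ell^2_\chi$ are multiples of $\xi$.

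If (D) fails, take $\chi$ and a unit $\chi$-eigenvector $\eta\perp\xi$. The vector states of $(\xi+z\eta)/\sqrt2$, for $z\in\mathbb T$, all extend $\chi$. They are not all equal, because $\langle a_\chi,\eta\rangle\ne0$ for some $a\in A$.

Now assume (D), and fix $\chi$ and a normalizer $m$. Every state $\omega$ extending $\chi$ satisfies $\omega(bab')=\chi(b)\omega(a)\chi(b')$ for $b,b'\in B$. Suppose some such state has $\omega(m)\neq0$. Then $\chi\in W_m$, and applying $\omega$ to (9) gives $\theta_m(\chi)=\chi$. By (D), $\chi(E(m))\neq0$.

For every $\chi'$ with $\chi'(E(m))\ne0$, Lemma 6 at the unit $p(\chi')$ gives $\theta_m(\chi')=\chi'$. So $mE(m)\in B'=B$ by (6). Every state extending $\chi$ therefore takes the value $\chi(mE(m))/\chi(E(m))$ at $m$. Thus all extensions agree on normalizers, and hence on $A$. ∎

**Proof of Corollary 2.**

(a) If $\operatorname{ind}$ is constant on a slice $U$, then $HUH$ is a band. This gives (R1).

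Let $(\alpha_i,\sigma_i,\beta_i)\in\Delta$ converge to $(\alpha,\sigma,\beta)$. By Lemma 7, every subnet has a further subnet on which $\alpha_i=h_i\sigma_il_i$ with $h_i\to h\in H$. Then $l_i\to l\in H$ and $\alpha=h\sigma l$. Likewise $\beta\in H\sigma H$. So the limit triple lies in $\Delta$, and $h_i\beta_il_i\to h\beta l=[\alpha,\sigma,\beta]$. This gives (R2).

(b) By (a) and Theorem 1, we need only show that $S$ is normal when $B$ is Cartan. An element $\tau\in\sigma H\sigma^{-1}$ commutes with the finite-index subgroup $L_\sigma$, so $C(\tau)$ is finite. If $h\tau h^{-1}=z\tau$, then $z^{\operatorname{ind}(\sigma)}=1$, and so $z=1$ by hypothesis. Thus $\tau$ is tame.

For a slice $U$, the open set $UHU^{-1}$ consists of such elements, by (2). Since $H$ is closed, (M) gives $UHU^{-1}\subseteq H$. So $S$ is normal. For the trivial twist, tameness just means having a relatively compact $S$-conjugacy class, which gives the last statement.

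(c) In a group, double cosets are open, so $\operatorname{ind}$ is locally constant. The set of tame elements is open, because $C(\sigma l)=C(\sigma)l$ for $l\in H$. The criterion now follows from Theorem 1 and (a).

Suppose it holds. Fix $\sigma$, and put $n=\operatorname{ind}(\sigma)$ and $H'=\sigma H\sigma^{-1}$. Let $Z$ be the centralizer of $L_\sigma=H\cap H'$ in $\Sigma$. It is an open subgroup containing $H'H$. The criterion is inherited by $H\subseteq Z$, so $B$ is Cartan in $C_r^*(Z/\mathbb T;Z)$. We work in this algebra and show that $[Z:H]\le n$.

By (4), every eigenvalue occurring in $\ell^2_\chi$ agrees with $\chi$ on $L_\sigma$. So at most $n$ eigenvalues occur. If $[Z:H]>n$, there are normalizers $m_0,\dots,m_n$ whose vectors $(m_j)_\chi$ are linearly independent for all $\chi$ in a nonempty open set. That set is covered by the finitely many relatively closed sets $\{\theta_{m_j}=\theta_{m_k}\}$, $j\ne k$. One of them contains a nonempty open set $W$. Lemma 9, applied to $m_j$ and $m_k\phi$ with $0\neq\phi\in C_c(W)$, contradicts linear independence. Therefore
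$$\operatorname{ind}(\sigma^{-1})=|H'H/H|\le[Z:H]\le\operatorname{ind}(\sigma).$$
Exchanging $\sigma$ and $\sigma^{-1}$ gives equality throughout. So $H'H=Z=HH'$, and $S\cdot gSg^{-1}=q(Z)$ is a subgroup for $g=q(\sigma)$. ∎

## 8. Examples

**Example 1: only non-normal subgroups work.** Let $d$ be a prime and $G=\mathbb Z^2\rtimes SL_2(\mathbb Z)$, with the cocycle
$$c\big((v,\gamma),(v',\gamma')\big)=\exp\big(\pi i\det(v,\gamma v')/d\big).$$
Lifts of $v,v'\in\mathbb Z^2$ have commutator $\exp(2\pi i\det(v,v')/d)$. Let $S=\mathbb Z\times d\mathbb Z$. Then $H$ is abelian, and $S$ is commensurable with all its conjugates.

Elements with $\gamma\ne1$ have infinite $S$-conjugacy classes. A lift of $v\in\mathbb Z^2\setminus S$ has a nontrivial scalar commutator with a lift of $(1,0)$. So no element outside $H$ is tame, and $C_r^*(S,c)$ is Cartan by Corollary 2(c).

No normal subgroup $S'$ gives a Cartan subalgebra. Such an $S'$ would be abelian, with $S'\cap\mathbb Z^2=k\mathbb Z^2$ for some $k\geq0$. If $(v,\gamma)\in S'$ with $\gamma\ne1$, then $(1-\gamma)\mathbb Z^2\subseteq S'$. So $k\neq0$, and $\gamma$ would fix $k\mathbb Z^2$ pointwise, which is impossible. Hence $S'=k\mathbb Z^2$. Its preimage is abelian only if $d\mid k$, and then every lift of every element of $\mathbb Z^2$ is tame.

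**Example 2: neither étale nor normal.** Let $G=(\mathbb R^2\times\mathbb Q_3^2)\rtimes SL_2(\mathbb Q)$, with $SL_2(\mathbb Q)$ discrete. Let $\kappa$ be a character of $\mathbb Q_3$ with kernel $\mathbb Z_3$, and set
$$c\big((x,y,\gamma),(x',y',\gamma')\big)=\kappa(\det(y,\gamma y')).$$
The open subgroup $S=\mathbb R^2\times\mathbb Z_3^2$ is commensurable with all its conjugates. Elements with $\gamma\ne1$ have unbounded $\mathbb R^2$-conjugacy classes. The lattice $\mathbb Z_3^2$ is its own annihilator for the commutator pairing $\kappa(2\det(y,y'))$. So $C_r^*(S,c)$ is Cartan. Every open normal subgroup contains $\mathbb Q_3^2$, so its twisted algebra is not even commutative.

**Example 3: compact classes, not finite ones.** In $O(2)$ with the trivial twist, every element outside $SO(2)$ has an infinite $SO(2)$-conjugacy class. All these elements are tame, so $C^*(SO(2))$ is not maximal abelian. Thus the finiteness criterion of [DWZ] does not carry over verbatim to non-étale groupoids.

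**Example 4: both (R1) and (R2) are needed.** Consider the product of the trivial group bundle $(\mathbb N\cup\{\infty\})\times\mathbb F_3^2$ with the pair groupoid on $\{1,2\}$. Let $G$ be the open subgroupoid of all $(k,v,(i,j))$ with $k<\infty$ or $v_2=0$. Twist it by the cocycle $\zeta^{v_2v_1'}$, where $\zeta=e^{2\pi i/3}$.

Fix a sequence $t_k\in\mathbb F_3$. Let $S$ have fibre $\mathbb F_3(0,1)$ at the unit $(k,1)$, fibre $\mathbb F_3(t_k,1)$ at $(k,2)$, and trivial fibres over $\infty$. Then (A) holds. So does (M), since for $k<\infty$ no element outside $H$ is tame.

Only arrows between the indices $1$ and $2$ near $k=\infty$ can violate (R1) or (R2). For $k<\infty$, such an arrow has $\operatorname{ind}=1$ if $t_k=0$, and $\operatorname{ind}=3$ otherwise. So (R1) holds exactly when $t_k$ is eventually zero or eventually nonzero.

Let $\sigma_x$ be the canonical lift of $(k,(x,0),(2,1))$. For $t_k\ne0$, a direct computation gives
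$$[\sigma_x,\sigma_y,\sigma_z]=\zeta^{\,t_k(x-y)(z-y)}\,\sigma_{x-y+z}.$$
For $t_k=0$, such a triple lies in $\Delta$ only if $x=y=z$. The arrows in the opposite direction are handled by inversion. So (R2) holds exactly when the values $1$ and $-1$ do not both occur infinitely often.

Consequently $B$ is Cartan if and only if $(t_k)$ is eventually constant. The sequence $0,1,0,1,\dots$ violates only (R1), and $1,-1,1,-1,\dots$ violates only (R2). For $t_k\equiv1$, the algebra $B$ is Cartan although $\operatorname{ind}$ drops from $3$ to $1$ at $\infty$. So (R1) and (R2) cannot be replaced by local constancy of the index.
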